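\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{con}[theorem]{Convention}

\begin{document}

\title[Measurable relation algebras]{A short proof of the representation theorem for measurable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Givant and Andr\'eka proved that the completion of an atomic measurable relation algebra is isomorphic to a coset relation algebra, an algebra built from groups, isomorphisms between their quotients, and shifting cosets.

We give a short proof of this theorem in full generality. It rests on one identity, an absorption law. The normal subgroups, the quotient isomorphisms, the shifting cosets and the representing map are all given by explicit formulas, and their properties are checked by applying this law to short products of atoms.
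\end{abstract}

\maketitle

\section{Introduction}

Several classical representation theorems for relation algebras assume that the algebra has enough small elements. J\'onsson and Tarski \cite{jt} represented the atomic algebras whose atoms behave like single ordered pairs. Maddux \cite{ma91} represented the pair-dense algebras, in which the identity element splits into pieces that behave like sets of at most two points.

Givant \cite{giv1} allowed pieces of any size. He called an atom $x$ below the identity \emph{measurable} when $x;1;x$ is a sum of functions, and an algebra measurable when such atoms add up to the identity. He built examples, the \emph{group relation algebras}, from families of groups linked by isomorphisms between quotients. Andr\'eka and Givant \cite{ag} twisted the multiplication of these examples by a family of cosets. The resulting \emph{coset relation algebras} are still measurable, but some of them are not representable as set relation algebras. Givant and Andr\'eka \cite[Theorem 7.2]{ga} then showed that no further construction is needed: every atomic measurable relation algebra has a completion isomorphic to a coset relation algebra.

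The main obstacle in proving this is that the relative product of two atoms need not be an atom. In \cite{ga} it is overcome by a theory of \emph{regular elements} and their stabilizers, which applies both to atoms and to their products. That theory passes through partition, product and translation lemmas, and then through isomorphism, refinement, relative product and image theorems. Andr\'eka, Givant and N\'emeti \cite[Theorem 2.1]{agn} later outlined the construction in the language of polygroupoids, omitting the verifications and relying on \cite{ga} for a complete proof. We know of no other proof.

The aim of this paper is to prove the theorem without that theory. Write relative products by juxtaposition and converses with a star. If $a$ is an atom below a rectangle $x1y$ with measurable sides, then
\[
aa^*r=r=ra^*a\qquad\text{for every }r\le x1y.
\]
This \emph{absorption law} takes a few lines to prove. Since $r$ is arbitrary, the law applies to products of atoms, so these need no separate analysis. Once an atom $a_{xy}$ has been chosen below each non-zero rectangle, the shifting cosets are simply the products $a_{xy}a_{yz}a_{zx}$, and an element $r$ is represented by the set of pairs $(g,h)$ of group elements with $g^*a_{xy}h\le r$.

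The plan of the construction, namely the groups $G_x$ and the choice of the atoms $a_{xy}$, is that of \cite{ga}. The work closest in method is that of Hirasaka, Kim and Ponomarenko \cite{hkp} on quasiregular coherent configurations, whose relations form finite measurable set relation algebras. Our Section~\ref{S:abs} adapts their Lemmas 2.3, 4.1 and 4.2 to abstract algebras. In particular, the formula $X\mapsto a^*Xa$ for the quotient isomorphism appears there. The absorption law restates a fact about stabilizers found both there and in \cite[Corollaries 4.7 and 4.16]{ga}. Its special case $aa^*a=a$ is Riguet's difunctionality \cite{ri}, which Lambek \cite{la} used to obtain isomorphisms of quotients.

To handle three indices at once, \cite{hkp} selects points of the underlying set. This forces $a_{xz}\le a_{xy}a_{yz}$, so that no shifting cosets occur, and it cannot be done in a non-representable algebra. Our contribution is the treatment of the general case in Sections~\ref{S:frame} and~\ref{S:rep}: the formulas for the shifting cosets and the representing map, and their verification by absorption.

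No result of \cite{ag,ga,giv1,hkp} is assumed in the proof. Besides elementary group theory, it uses only the textbook facts listed in Section~\ref{S:ra}, for which see \cite{giv17,hh,ma06}. The further theorems of \cite{ga}, on complete representability, finite measurability and regular elements, are not our subject.

\section{Relation algebras}\label{S:ra}

In a relation algebra we write $rs$ for the relative product $r;s$, $r^*$ for the converse of $r$, and $1'$ for the identity element. The Boolean meet is written $r\wedge s$, and the Boolean unit is $1$. The following laws hold in every relation algebra.
\begin{enumerate}
\item[(L1)] Relative multiplication is associative, has identity $1'$, and distributes on both sides over all existing sums. In particular, it is monotone and $r0=0r=0$.
\item[(L2)] Converse is a Boolean automorphism, with $r^{**}=r$ and $(rs)^*=s^*r^*$.
\item[(L3)] (\emph{Cycle laws}.) The conditions $rs\wedge t\ne0$, \ $r^*t\wedge s\ne0$ and $ts^*\wedge r\ne0$ are equivalent.
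\item[(L4)] If $x,y\le1'$, then $x^*=x$ and $xy=x\wedge y$.
\end{enumerate}
We use (L1) and (L2) without comment.

By a theorem of Monk \cite{mo}, every relation algebra $\mathfrak B$ is a dense subalgebra of a complete relation algebra, unique up to isomorphism and called its \emph{completion}. Density implies that the completion has the same atoms as $\mathfrak B$, is atomic if $\mathfrak B$ is, and preserves all sums that exist in $\mathfrak B$. One says that $\mathfrak B$ is \emph{essentially isomorphic} to a complete algebra $\mathfrak C$ if its completion is isomorphic to $\mathfrak C$.

Fix a complete and atomic relation algebra $\mathfrak A$. Let $I$ be the set of atoms below $1'$, and put
\[
A_{xy}=\{r:r\le x1y\}\quad(x,y\in I),\qquad
\mathcal E=\{(x,y)\in I\times I:x1y\ne0\}.
\]

\begin{lm}[Rectangle Lemma]\label{L:rect}
Let $r\in A_{xy}$ and $s\in A_{wz}$.
\begin{enumerate}
\item[(i)] $x\in A_{xx}$, $r^*\in A_{yx}$ and $rs\in A_{xz}$. If $y\ne w$, then $rs=0$.
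\item[(ii)] $xr=r=ry$.
\item[(iii)] If $r\ne0$, then $x\le rr^*$ and $y\le r^*r$. If also $s\ne0$ and $y=w$, then $rs\ne0$.
\item[(iv)] Each atom lies in $A_{xy}$ for exactly one pair $(x,y)$, and $\mathcal E$ is an equivalence relation on $I$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (i) follows from (L4), since $x=x1'x$ and $rs\le x1yw1z$. In the sum $r=\sum_{u\in I}ur$, the terms with $u\ne x$ vanish by (i). Hence $r=xr$, and likewise $r=ry$.

If $r\ne0$, then $xr\wedge r\ne0$. By the cycle laws, $rr^*$ meets the atom $x$, so $x\le rr^*$. Likewise $y\le r^*r$. When $y=w$ we get $s=ys\le r^*(rs)$, which finishes (iii).

Each atom $a$ lies in some $A_{xy}$, because $1=(\sum I)1(\sum I)=\sum_{x,y}x1y$. If it also lies in $A_{wz}$, then $a=xwazy$ by (ii), which forces $x=w$ and $y=z$. Finally, $\mathcal E$ is reflexive and symmetric by (i), and transitive by (i) and (iii).
\end{proof}

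\section{Measurable atoms}

\begin{df}
An element $f$ is a \emph{function} if $f^*f\le1'$. An atom $x\le1'$ is \emph{measurable} if $x1x$ is a sum of functions. A relation algebra is \emph{measurable} if $1'$ is a sum of measurable atoms.
\end{df}

From now on $\mathfrak A$ is also assumed to be measurable, so that every $x\in I$ is measurable. Let $G_x$ be the set of atoms in $A_{xx}$. These sets are pairwise disjoint, by Lemma~\ref{L:rect}(iv).

\begin{lm}[Group Lemma]\label{L:group}
Each $G_x$ is a group under relative multiplication, with identity $x$ and with $g^*$ as the inverse of $g$. If $a\in A_{xy}$ is an atom, then so are $ga$ and $ah$ for all $g\in G_x$ and $h\in G_y$.
\end{lm}

\begin{proof}
An atom $g\in G_x$ lies below a function, so $g^*g\le1'$ and hence $g^*g=xg^*g\le x$. Equality holds by Lemma~\ref{L:rect}(iii). The same argument for the atom $g^*$ gives $gg^*=x$. Thus $r\mapsto gr$ and $r\mapsto g^*r$ are mutually inverse monotone maps of $A_{xy}$, and so they take atoms to atoms. The same holds for $r\mapsto rh$. The case $y=x$ shows that $G_x$ is closed under products, and it is therefore a group.
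\end{proof}

\begin{con}
We identify each element of $A_{xx}$ with the set of atoms below it. The elements of $A_{xx}$ are then exactly the subsets of $G_x$. On these subsets, order is inclusion, relative multiplication is the usual product of subsets of a group, and $X^*=X^{-1}$.
\end{con}

\section{Absorption and quotient isomorphisms}\label{S:abs}

The next lemma is the basis of all later calculations.

\begin{lm}[Absorption Lemma]\label{L:abs}
Let $a\in A_{xy}$ be an atom. Every atom in $A_{xy}$ has the form $ah$ with $h\in G_y$, and
\[
aa^*r=r=ra^*a\qquad\text{for all }r\in A_{xy}.
\]
\end{lm}

\begin{proof}
If $b\in A_{xy}$ is an atom, then
\[
b=xb\le aa^*b=\textstyle\sum\{ah:h\in a^*b\}.
\]
The terms of this sum are atoms, by Lemma~\ref{L:group}, so $b$ is one of them.

If $g\in aa^*$, then $ga\wedge a\ne0$ by the cycle laws, so the atoms $ga$ and $a$ are equal. Summing over the non-empty set $aa^*$ gives $aa^*a=a$. Hence $aa^*r=r$ for every atom $r=ah$ in $A_{xy}$, and by distributivity for every $r\in A_{xy}$. To obtain $ra^*a=r$, apply this to $a^*$ and $r^*$ and take converses.
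\end{proof}

\begin{lm}[Quotient Lemma]\label{L:quot}
Let $a\in A_{xy}$ be an atom, and put $H=aa^*$ and $K=a^*a$.
\begin{enumerate}
\item[(i)] $H$ and $K$ are normal subgroups of $G_x$ and $G_y$ respectively.
\item[(ii)] The map $X\mapsto Xa$ is an order isomorphism from the set of unions of cosets of $H$ onto $A_{xy}$, with inverse $r\mapsto ra^*$. In particular, it maps the cosets of $H$ bijectively onto the atoms in $A_{xy}$.
\item[(iii)] The map $X\mapsto a^*Xa$ is an isomorphism from $G_x/H$ onto $G_y/K$, with inverse $Y\mapsto aYa^*$.
\end{enumerate}
\end{lm}

\begin{proof}
We have $x\in H$ and $H^*=H$. For $g\in G_x$,
\[
Hg\subseteq HgH=aa^*(ga)a^*=gaa^*=gH,
\]
by absorption. Taking $g=x$ gives $HH=H$, so $H$ is a subgroup, and the display shows that it is normal. Replacing $a$ by $a^*$ gives the same for $K$.

The unions of cosets of $H$ are the sets $X$ with $XH=X$, that is, with $(Xa)a^*=X$. For $r\in A_{xy}$, absorption gives $(ra^*)a=r$, and hence also $(ra^*)H=ra^*$. The two monotone maps in (ii) are therefore mutually inverse.

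Let $X$ and $X'$ be cosets of $H$. The atom $Xa$ has the form $ah$, so $a^*Xa=Kh$ is a coset of $K$. Moreover,
\[
(a^*Xa)(a^*X'a)=a^*XHX'a=a^*XX'a,\qquad a(a^*Xa)a^*=HXH=X.
\]
These facts, together with their counterparts for $a^*$, prove (iii).
\end{proof}

\section{Semi-scaffolds and semi-frames}\label{S:frame}

We recall from \cite{ag} the data that define a coset relation algebra. A \emph{group triple} $\mathcal F=(G,\varphi,C)$ over an equivalence relation $\mathcal E$ on a set $I$ consists of
\begin{itemize}
\item pairwise disjoint groups $G_x$, for $x\in I$;
\item isomorphisms of quotient groups $\varphi_{xy}\colon G_x/H_{xy}\to G_y/K_{xy}$, for $(x,y)\in\mathcal E$;
\item cosets $C_{xyz}$ of $H_{xy}H_{xz}$ in $G_x$, for $(x,y),(y,z)\in\mathcal E$.
\end{itemize}
If $D$ is a union of cosets of $H_{xy}$, then $\varphi_{xy}[D]$ denotes the union of their images.

\begin{df}
A group triple is a \emph{semi-frame} if, for all $(x,y),(y,z)\in\mathcal E$,
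\begin{enumerate}
\item[(S1)] $H_{xx}$ is the trivial subgroup and $\varphi_{xx}$ is the identity map;
\item[(S2)] $\varphi_{yx}=\varphi_{xy}^{-1}$;
\item[(S3)] $\varphi_{xy}[H_{xy}H_{xz}]=K_{xy}H_{yz}$;
\item[(S4)] $\varphi_{yz}[\varphi_{xy}[D]]=\varphi_{xz}[C_{xyz}^{-1}DC_{xyz}]$ for every coset $D$ of $H_{xy}H_{xz}$.
\end{enumerate}
\end{df}

The left side of (S4) is defined because, by (S3), $\varphi_{xy}[D]$ is a coset of $K_{xy}H_{yz}$. In \cite{ag,ga}, condition (S4) is written as an equation between induced isomorphisms, which we have evaluated at $D$.

Return now to the algebra $\mathfrak A$ and its groups $G_x$. Choose atoms $a_{xy}\in A_{xy}$, for $(x,y)\in\mathcal E$, such that $a_{xx}=x$ and $a_{yx}=a_{xy}^*$. This takes one arbitrary choice for each unordered pair of distinct equivalent indices. Such a system is called a \emph{semi-scaffold}. Define
\[
H_{xy}=a_{xy}a_{yx},\qquad K_{xy}=a_{yx}a_{xy},
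\]
\[
\varphi_{xy}(X)=a_{yx}Xa_{xy},\qquad C_{xyz}=a_{xy}a_{yz}a_{zx}.
\]
By distributivity, $\varphi_{xy}[D]=a_{yx}Da_{xy}$ for every union $D$ of cosets of $H_{xy}$.

\begin{theorem}[Semi-frame Theorem]\label{T:frame}
These formulas define a semi-frame $\mathcal F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:quot}, the maps $\varphi_{xy}$ are isomorphisms of quotient groups and satisfy (S2). Condition (S1) holds because $a_{xx}=x$. Fix $(x,y),(y,z)\in\mathcal E$, and write
\[
a=a_{xy},\qquad b=a_{yz},\qquad c=a_{xz},\qquad C=C_{xyz}=abc^*.
\]
Put $N=H_{xy}H_{xz}$. Normal subgroups permute, so $N=aa^*cc^*=cc^*aa^*$.

Apply absorption to $ab\in A_{xz}$ with the atom $c$, and to $c^*a\in A_{zy}$ with the atom $b^*$. The result is
\begin{equation}\tag{1}
cc^*(ab)=ab=(ab)c^*c,\qquad (c^*a)bb^*=c^*a.
\end{equation}
The product $cc^*abb^*$ can thus be shortened in two ways, which gives
\begin{equation}\tag{2}
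cc^*a=cc^*abb^*=abb^*.
\end{equation}
Condition (S3) follows:
\[
\varphi_{xy}[N]=(a^*aa^*)(cc^*a)=a^*abb^*=K_{xy}H_{yz},
\]
by absorption and (2).

Next we check that $C$ is a coset of $N$. By (1) and Lemma~\ref{L:rect}(iii), we have $Cc=ab\ne0$, so $C$ has an element $g$. Furthermore,
\begin{align*}
CC^*&=(abc^*c)b^*a^*=abb^*a^*=cc^*aa^*=N,\\
NC&=cc^*(aa^*a)bc^*=(cc^*ab)c^*=abc^*=C,
\end{align*}
by (1), (2) and absorption. The first line gives $Cg^{-1}\subseteq N$, and the second gives $Ng\subseteq C$. Hence $C=Ng$.

Finally, (S4) follows from $ab=Cc$, since for every coset $D$ of $N$,
\[
\varphi_{yz}[\varphi_{xy}[D]]=(ab)^*D(ab)=c^*(C^*DC)c=\varphi_{xz}[C^{-1}DC].\qedhere
\]
\end{proof}

\section{The representation theorem}\label{S:rep}

Each semi-frame $\mathcal F$ determines an algebra $\mathfrak C[\mathcal F]$, defined in \cite{ag} as follows. (We index its atoms by cosets, where \cite{ag,ga} use an enumeration of the cosets.) Put
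\[
U=\bigcup_{x\in I}G_x,\qquad E=\bigcup_{(x,y)\in\mathcal E}G_x\times G_y.
\]
For $(x,y)\in\mathcal E$ and $X\in G_x/H_{xy}$, let
\[
R_{xy,X}=\bigcup_{Z\in G_x/H_{xy}}Z\times\varphi_{xy}(ZX)
=\{(g,h)\in G_x\times G_y:h\in\varphi_{xy}(gX)\}.
\]
The elements of $\mathfrak C[\mathcal F]$ are all unions of these relations. The Boolean operations are union and complement in $E$, converse is the usual inverse of a relation, and the identity element is the identity relation on $U$. Relative multiplication is the operation $\otimes$ that distributes over arbitrary unions and satisfies
\[
R_{xy,X}\otimes R_{yz,Y}
=\bigcup\bigl\{R_{xz,Z}:Z\in G_x/H_{xz},\ Z\subseteq\varphi_{xy}^{-1}[\varphi_{xy}(X)Y]\,C_{xyz}\bigr\},
\]
with $R_{xy,X}\otimes R_{wz,Y}=\varnothing$ for $y\ne w$. When $\mathfrak C[\mathcal F]$ is a relation algebra, it is called a \emph{coset relation algebra}.

\begin{theorem}[Representation Theorem of Givant and Andr\'eka]
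If $\mathfrak B$ is an atomic and measurable relation algebra, then $\mathfrak B$ is essentially isomorphic to a coset relation algebra.
\end{theorem}

\begin{proof}
Let $\mathfrak A$ be the completion of $\mathfrak B$. It is complete and atomic, and it is measurable because it preserves the atoms and sums of $\mathfrak B$. Choose a semi-scaffold in $\mathfrak A$, and let $\mathcal F$ be the semi-frame of Theorem~\ref{T:frame}. For $(g,h)\in G_x\times G_y\subseteq E$ and $r$ in $\mathfrak A$, put
\[
\lambda(g,h)=g^*a_{xy}h,\qquad
\vartheta(r)=\{(g,h)\in E:\lambda(g,h)\le r\}.
\]
We show that $\vartheta$ is an isomorphism from $\mathfrak A$ onto $\mathfrak C[\mathcal F]$.

\emph{Boolean operations.} Each $\lambda(g,h)$ is an atom in $A_{xy}$, by Lemma~\ref{L:group}. Each atom in $A_{xy}$ has the form $a_{xy}h=\lambda(x,h)$, by Lemma~\ref{L:abs}. Thus $\lambda$ maps $E$ onto the set of atoms, and $\vartheta(r)$ is the inverse image of the set of atoms below $r$. It follows that $\vartheta$ is a Boolean embedding into the power set of $E$ that takes all sums to unions.

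Write $a=a_{xy}$. By Lemma~\ref{L:quot}(ii), the atoms in $A_{xy}$ are the elements $Xa$ with $X\in G_x/H_{xy}$. For $(g,h)\in G_x\times G_y$,
\[
h\in a^*gXa\iff ah\wedge gXa\ne0\iff g^*ah\le Xa,
\]
by two applications of the cycle laws. This says that
\begin{equation}\tag{1}
\vartheta(Xa_{xy})=R_{xy,X}.
\end{equation}
The range of $\vartheta$ is therefore the universe of $\mathfrak C[\mathcal F]$.

\emph{Converse and identity.} Since $\lambda(h,g)=\lambda(g,h)^*$, the map $\vartheta$ preserves converse. By Lemma~\ref{L:rect}(i),(iv), the atom $\lambda(g,h)\in A_{xy}$ is below $1'$ exactly when $x=y$ and $g^*h=x$, that is, when $g=h$. So $\vartheta(1')$ is the identity relation on $U$.

\emph{Relative multiplication.} By distributivity it suffices to consider two atoms $r=Xa_{xy}$ and $s=Ya_{wz}$. If $y\ne w$, then $\vartheta(rs)$ and $\vartheta(r)\otimes\vartheta(s)$ are both empty. Suppose that $y=w$, and write $a,b,c$ for $a_{xy},a_{yz},a_{xz}$. Then
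\begin{equation}\tag{2}
\varphi_{xy}^{-1}[\varphi_{xy}(X)Y]\,C_{xyz}
=aa^*(XaY)a^*a\,bc^*=XaYbc^*=(rs)c^*,
\end{equation}
by the definitions and by absorption applied to $XaY\in A_{xy}$. By Lemma~\ref{L:quot}(ii), a coset $Z$ of $H_{xz}$ is included in $(rs)c^*$ exactly when $Zc\le rs$, and every atom below $rs$ has the form $Zc$. Consequently,
\[
\vartheta(r)\otimes\vartheta(s)
=\bigcup\{\vartheta(Zc):Z\in G_x/H_{xz},\ Zc\le rs\}=\vartheta(rs),
\]
by (1), (2) and the definition of $\otimes$.

Thus $\mathfrak C[\mathcal F]$ is isomorphic to $\mathfrak A$. In particular it is a relation algebra, and hence a coset relation algebra.
\end{proof}

The formula for the shifting cosets also shows when they are trivial. By the cycle laws, the identity $x$ of $G_x$ belongs to $C_{xyz}=a_{xy}a_{yz}a_{zx}$ if and only if $a_{xz}\le a_{xy}a_{yz}$. A semi-scaffold that satisfies this inequality for all $(x,y),(y,z)\in\mathcal E$ is called a \emph{scaffold} in \cite{ga}. So the scaffolds are exactly the choices of atoms for which the construction involves no shift.

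\end{document}
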